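# Consistency and limit distribution of initial sequence estimators for reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the initial positive, monotone and convex sequence estimators of Geyer (1992) are consistent for the asymptotic variance of a reversible Markov chain average. No rate of ergodicity is needed. It suffices that the function has a moment of order greater than two and that its autocovariances satisfy $\sum_k|\gamma_k|\log^a k<\infty$ for some $a>2$. With any positive power of $k$ in place of the logarithm, the convergence is almost sure. For geometrically ergodic chains we also obtain a Gaussian limit at the exact rate $\sqrt{\log n/n}$. The proofs write sums of autocovariances as inner products of kernel embeddings of the sample, with time as the covariate.

## 1. Introduction

The error of a Markov chain Monte Carlo average is governed by its asymptotic variance $\sigma^2$, the sum of all autocovariances. For reversible chains, finiteness of $\sigma^2$ already implies the central limit theorem (Kipnis and Varadhan, 1986). Batch means and spectral estimators of $\sigma^2$ are consistent under moment conditions and ergodicity rates (Jones et al., 2006; Flegal and Jones, 2010; Atchadé, 2011), but they require a bandwidth.

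Geyer (1992) proposed three estimators with no tuning parameter. They add sample autocovariances in adjacent pairs and stop at the first pair whose sum is not positive. Multivariate versions appear in Kosorok (2000) and Dai and Jones (2017), and a variant underlies the effective sample size reported by Stan (Vehtari et al., 2021). Geyer proved that $\liminf\hat\sigma^2\ge\sigma^2$ almost surely (a.s.) and left consistency open. Berg and Song (2023) observed that this one-sided bound was still the only guarantee. They introduced a different estimator, which has a tuning parameter and is consistent under geometric ergodicity. We know of no earlier consistency theorem for Geyer's own estimators. The difficulty is that the sum is cut off sharply, at a random lag that favours positive errors and has no a priori bound below the sample size.

Our starting point is an idea from independence testing. Diz-Castro, Febrero-Bande and González-Manteiga (2026) study the Hilbert-Schmidt independence criterion (HSIC) under dependence by treating it as the squared norm of a Hilbert space valued mean, with a linear kernel on the response for mean independence. Approximations are then carried out on that mean, where low moments suffice. With time as the covariate, their statistic is Bartlett's estimator of $\sigma^2$ (see de Jong and Davidson, 2000, for a related representation). We use these embeddings at all dyadic bandwidths together with their time shifts.

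Section 2 develops this representation. In Section 3 we prove that truncated sums are consistent uniformly in the lag, that Geyer's rule stops early enough, and hence that the three estimators are consistent. We also derive their limit distribution. Our assumptions exceed bare summability of the autocovariances by a logarithmic margin, which we do not remove; see Section 4. Proofs are in the appendices.

## 2. Kernel representation of autocovariance sums

Let $\{X_i\}_{i\in\mathbb Z}$ be a stationary ergodic Markov chain on a Polish space, with marginal law $\pi$. Its transition operator $P$ is assumed self-adjoint on $L^2(\pi)$. We write $\mu_g$ for the spectral measure of $g\in L^2(\pi)$ and $\rho$ for the norm of $P$ on centred functions. Geometric ergodicity implies $\rho<1$ (Roberts and Rosenthal, 1997).

Fix $f\in L^2(\pi)$ and put $Y_i=f(X_i)$. The estimators are unchanged by adding a constant to $f$, so we take $\mathbb E[Y_0]=0$. Throughout, the autocovariances $\gamma_k=\mathbb E[Y_0Y_k]$ satisfy $\gamma_0>0$ and $\sum_k|\gamma_k|<\infty$. The sequence
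$$\Gamma_m=\gamma_{2m}+\gamma_{2m+1}=\int\lambda^{2m}(1+\lambda)\,d\mu_f(\lambda),\qquad m\ge0,$$
is nonnegative, nonincreasing and convex, and
$$\sigma^2=\sum_{k\in\mathbb Z}\gamma_k=-\gamma_0+2\sum_{m\ge0}\Gamma_m=\int\frac{1+\lambda}{1-\lambda}\,d\mu_f(\lambda)\in(0,\infty).$$

### 2.1. Initial sequence estimators

For $y\in\mathbb R^n$, extended by zero, let $\hat\gamma_k(y)=n^{-1}\sum_iy_iy_{i+k}$. Write $Y^c=(Y_i-\bar Y)_{i=1}^n$ and
$$\hat\gamma_k=\hat\gamma_k(Y^c),\qquad\hat\Gamma_m=\hat\gamma_{2m}+\hat\gamma_{2m+1},\qquad V_n(b)=\sum_{|k|\le b}\hat\gamma_k.$$

**Definition 1.** Let $M_n=\min\{m\ge0:\hat\Gamma_m\le0\}$ and $\tilde\Gamma_m=\hat\Gamma_m\mathbb 1\{m<M_n\}$. The initial positive sequence estimator is
$$\hat\sigma^2_{\rm pos}=-\hat\gamma_0+2\sum_{m\ge0}\tilde\Gamma_m.$$
The estimators $\hat\sigma^2_{\rm mon}$ and $\hat\sigma^2_{\rm con}$ replace $\{\tilde\Gamma_m\}$ by its greatest nonincreasing minorant and its greatest convex minorant, respectively.

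Thus $\hat\sigma^2_{\rm con}\le\hat\sigma^2_{\rm mon}\le\hat\sigma^2_{\rm pos}$. From now on, $\hat\sigma^2$ denotes any statistic between $\hat\sigma^2_{\rm con}$ and $\hat\sigma^2_{\rm pos}$.

### 2.2. Embeddings of the sample

The letter $w$ always denotes one of $1,2,4,\ldots$ The kernel $c_w(i,j)=(1-|i-j|/w)_+$ on $\mathbb Z$ has the feature map $\Phi_w(i)=w^{-1/2}\mathbb 1_{\{i,\ldots,i+w-1\}}\in\ell^2(\mathbb Z)$. Let $\tau$ be the unitary shift, so that $\tau\Phi_w(i)=\Phi_w(i+1)$.

**Definition 2.** The embedding of $y\in\mathbb R^n$ at bandwidth $w$ is $U_w(y)=n^{-1/2}\sum_{i=1}^ny_i\Phi_w(i)$.

The quantity $\|U_w(Y^c)\|^2$ is $n$ times the empirical HSIC of the pairs $(i,Y_i)$, with kernel $c_w$ on time and the linear kernel on $Y$. More generally, expanding the inner product gives
$$\langle U_w(y),\tau^hU_w(y)\rangle=\sum_{k\in\mathbb Z}c_w(k,h)\hat\gamma_k(y).\tag{1}$$
For any bounded operator $\mathcal T$, the Cauchy-Schwarz inequality gives
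$$\big|\langle U_w(y),\mathcal TU_w(y)\rangle-\langle U_w(y'),\mathcal TU_w(y')\rangle\big|\le\|\mathcal T\|\,\|U_w(y-y')\|\big(2\|U_w(y)\|+\|U_w(y-y')\|\big).\tag{2}$$
Hence one approximation in norm controls (1) for all shifts at once. A sharply truncated sum needs only a few shifts per bandwidth.

**Proposition 1.** Let $R_{w,K}(y)=\max\{|\langle U_w(y),\tau^hU_w(y)\rangle|:h\in w\mathbb Z,\ h\ge K+w-1\}$. For integers $1\le K\le b$,
$$\Big|\sum_{k=K}^b\hat\gamma_k(y)\Big|\le4\sum_{w\le b}R_{w,K}(y).$$

### 2.3. Approximation by bounded martingales

We approximate in the norm $\|g\|_*^2=\int2(1-\lambda)^{-1}d\mu_g(\lambda)$, following Kipnis and Varadhan (1986). Note that $\|f\|_*^2=\sigma^2+\gamma_0$.

**Definition 3.** For $\Lambda\ge1$, let $\omega(\Lambda)=\min\{\|f-(I-P)u\|_*:|u|\le\Lambda\}$.

The minimum exists because a continuous convex function is minimized over a weakly compact subset of $L^2(\pi)$.

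**Proposition 2.** The function $\omega$ decreases to zero. Moreover, for any $a>0$ and $p>2$:

(i) If $f\in L^p(\pi)$ and $\sum_{k\ge1}|\gamma_k|\log^ak<\infty$, then $\omega(\Lambda)=O(\log^{-a/2}\Lambda)$.

(ii) If $\rho<1$ and $\mathbb E[Y_0^2\log^a(e+|Y_0|)]<\infty$, then $\omega(\Lambda)=O(\log^{-a/2}\Lambda)$.

(iii) If $f\in L^p(\pi)$ and $\sum_{k\ge1}k^a|\gamma_k|<\infty$, then $\omega(\Lambda)=O(\Lambda^{-\delta})$ for some $\delta>0$.

## 3. Asymptotic behaviour of the initial sequence estimators

### 3.1. Consistency

We use the following conditions.

**(T1)** $\int_1^\infty\omega(\Lambda)\Lambda^{-1}\,d\Lambda<\infty$.

**(T2)** $\omega(\Lambda)=O(\Lambda^{-\delta})$ for some $\delta\in(0,1]$.

Condition (T1) holds in cases (i) and (ii) of Proposition 2 when $a>2$. The stronger condition (T2) holds in case (iii).

**Example 1.** Suppose that $f\in L^p(\pi)$ with $p>2$ and $\int\|P^k(x,\cdot)-\pi\|_{TV}\,\pi(dx)=O(k^{-r})$. The covariance inequality for mixing sequences gives $\gamma_k=O(k^{-r(p-2)/p})$, so (T2) holds whenever $r>p/(p-2)$. This includes every geometrically ergodic reversible chain.

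The first result covers any truncation lag chosen from the data.

**Theorem 1.** If (T1) holds and $B_n=o(n)$, then for every $\eta>0$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_{K\le b\le B_n}|V_n(b)-\sigma^2|>\eta\Big)=0.$$
If (T2) holds, then for every $\kappa\in(0,1)$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\max_{K\le b\le n^{1-\kappa}}|V_n(b)-\sigma^2|=0\quad\text{a.s.}$$

Some upper restriction on $b$ is necessary, since $V_n(n-1)=0$. The next result shows that Geyer's rule stops within the permitted range.

**Theorem 2.** If (T1) holds, $M_n/n\to0$ in probability. If (T2) holds, $M_n=O(n^{1-\delta/50})$ a.s.

The reason is that the signed sum of the $\hat\Gamma_m$ grows at most like a power of $\log n$, whereas sampling noise makes the sum of their absolute values grow like a power of $n$. So they cannot all be positive. Together, the two theorems give the main result.

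**Theorem 3.** If (T1) holds, $\hat\sigma^2\to\sigma^2$ in probability. If (T2) holds, $\hat\sigma^2\to\sigma^2$ a.s.

**Remark 1.** For an aperiodic Harris recurrent chain, Theorems 1–3 hold from any initial distribution. Such a chain can be coupled with the stationary one so that they differ in finitely many terms. This changes each embedding used in the proofs by $O(n^{-1/2})$ a.s., uniformly in $w\le n$. By (2), that change is negligible in every estimate.

### 3.2. Limit distribution

Let $\lambda_*$ be the largest absolute value in the support of $\mu_f$. We now assume:

**(T3)** $\rho<1$, $f\in L^8(\pi)$ and $\lambda_*>0$.

The last requirement excludes only the case $Pf=0$.

**Theorem 4.** If (T3) holds, then $M_n/\log n\to1/(4\log(1/\lambda_*))$ in probability and
$$\sqrt{\frac n{\log n}}\,(\hat\sigma^2-\sigma^2)\xrightarrow{\mathcal D}N\Big(0,\frac{2\sigma^4}{\log(1/\lambda_*)}\Big).$$

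In particular, the monotone and convex corrections have no first-order effect.

### 3.3. Calibration

Under (T1), Theorem 3 and the Kipnis-Varadhan theorem show that the interval $\bar Y\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ has limiting coverage exactly $1-\alpha$. Also, the ratio of the estimated effective sample size $n\hat\gamma_0/\hat\sigma^2$ to $n\gamma_0/\sigma^2$ tends to one. Under (T2), Theorem 3 supplies the strong consistency required by the fixed-width stopping rules of Glynn and Whitt (1992).

Under (T3), Theorem 4 has the pivotal form
$$\sqrt{\frac{n}{8M_n}}\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)\xrightarrow{\mathcal D}N(0,1).$$
So the usual variance approximation for a deterministic window (see Madras and Sokal, 1988) remains correct at Geyer's random lag.

## 4. Discussion and further research

We have shown that the three initial sequence estimators are consistent under conditions close to those of the central limit theorem,' and we have found their limit law for geometrically ergodic chains.

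Geyer raised the question for chains whose autocovariances are merely summable, and we do not decide that borderline case. Summability gives $\omega(\Lambda)\to0$, whereas our argument adds up approximation errors over dyadic bandwidths and therefore needs (T1). We do not know whether (T1) can be dropped.

By polarization, Theorem 1 also applies to symmetrized cross-covariances. It would be interesting to extend Theorem 2 to the determinant-based stopping rule of Dai and Jones (2017).

## Appendix A. Proofs of results in Section 2

**Proof of Proposition 1.** Call $h\in w\mathbb Z$ *$w$-admissible* if $[h-w+1,h+w-1]\subset[K,b]$. Let $H_w$ be the sum of the functions $c_w(\cdot,h)$ over all such $h$. Then $H_1=\mathbb 1_{[K,b]}$ and $H_w=0$ for $w>b$, so
$$\mathbb 1_{[K,b]}=\sum_{w\le b}(H_w-H_{2w}).$$
We use the refinement identity of the Faber-Schauder system,
$$c_{2w}(\cdot,h)=c_w(\cdot,h)+\tfrac12c_w(\cdot,h-w)+\tfrac12c_w(\cdot,h+w).$$
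A multiple $h$ of $2w$ is $2w$-admissible exactly when $h$ and $h\pm w$ are $w$-admissible. Hence $H_w-H_{2w}=\sum_ha_hc_w(\cdot,h)$, where $h$ is $w$-admissible and $0\le a_h\le1$. Moreover, $a_h=0$ except for the first two and the last two admissible values. Multiply by $\hat\gamma_k(y)$, sum over $k$ and apply (1). ∎

**Proof of Proposition 2.** For an integer $N\ge1$ and $L\ge1$, let $g=f\mathbb 1\{|f|>L\}$ and $u=\sum_{j<2N}P^j(f-g)$. Then $|u|\le2NL$ and
$$f-(I-P)u=P^{2N}f+(I-P^{2N})g.$$
We have $\|P^{2N}f\|_*^2=2\sum_{m\ge2N}\Gamma_m$. Also $(1-\lambda^{2N})^2/(1-\lambda)\le2N$ on $[-1,1)$. Therefore
$$\omega(2NL)\le\Big(2\sum_{m\ge2N}\Gamma_m\Big)^{1/2}+2\sqrt N\,\|g\|_2 .$$
Letting $L\to\infty$ and then $N\to\infty$ proves the first claim. For (i) and (iii), take $L=N^{2/(p-2)}$, which makes the last term $O(N^{-1/2})$. For (ii), the last term can be replaced by $(2/(1-\rho))^{1/2}\|g\|_2$, and we take $L=N$. ∎

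## Appendix B. Proofs of results in Section 3

### B.1. Preliminary results

Besides the ergodic theorem, its maximal inequality and Azuma's inequality, we use three classical bounds.

- *Burkholder.* Martingale differences satisfy $\|\sum_jd_j\|_p\le C_p(\sum_j\|d_j\|_p^2)^{1/2}$ for $p\ge2$.
- *Rademacher-Menshov.* If $\mathbb E(\sum_{i\in I}\zeta_i)^2\le s^2|I|$ for every interval $I$, then $\mathbb E\max_{j\le w}(\sum_{i=1}^j\zeta_i)^2\le s^2w\log_2^2(2w)$.
- *Freedman (1975).* If $|d_j|\le A$ and $Q$ is the sum of the conditional variances, then $\mathbb P(\sum_jd_j>x,\ Q\le v)\le\exp\{-x^2/(2v+2Ax/3)\}$.

Constants in almost sure $O(\cdot)$ statements may be random.

**Lemma 1.** For each $w$, let $\zeta^{(w)}$ be a stationary sequence with $\mathbb E(\sum_{i=1}^j\zeta^{(w)}_i)^2\le js_w^2$ for all $j$. Then $\mathbb E\|U_w(\zeta^{(w)})\|^2\le s_w^2$ and, a.s.,
$$\sup_{n\ge w}\|U_w(\zeta^{(w)})\|=O(s_w\log^2(2w)),\qquad\max_{j\le w}\Big|\sum_{i=1}^j\zeta_i^{(w)}\Big|=O(s_w\sqrt w\log^2(2w)).$$

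**Proof.** Drop the superscript. Coordinate $t$ of $U_w(\zeta)$ is $(nw)^{-1/2}$ times the sum of $\zeta_i$ over $(t-w,t]\cap[1,n]$. The sizes of these windows add up to $nw$, which proves the first claim.

Next let $G_i=w^{-1}\max_{j\le w}(\zeta_i+\cdots+\zeta_{i+j-1})^2$. This sequence is stationary with mean at most $s_w^2\log_2^2(2w)$. For $n\ge w$, exactly $w$ windows start at $1$ and one starts at each later index. So
$$\|U_w(\zeta)\|^2\le G_1+n^{-1}\sum_{i=1}^nG_i.$$
By the maximal ergodic inequality, the supremum over $n$ of the right side exceeds $s_w^2\log^4(2w)$ with probability $O(\log^{-2}(2w))$. This is summable over dyadic $w$, and the Borel-Cantelli lemma gives both remaining claims. ∎

For $\lambda\in[-1,1)$ we have $\sum_{i,i'=1}^j\lambda^{|i-i'|}\le2j/(1-\lambda)$. Hence Lemma 1 applies to $g(X_i)$ with $s_w=\|g\|_*$. It also applies to $(-1)^iY_i$ with $s_w^2=\sum_k|\gamma_k|$, after multiplying by an independent random sign to make the sequence stationary.

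For $y\in\mathbb R^n$ put $y^-_i=(-1)^iy_i$. Any vector with entries bounded by one has $\|U_w\|\le\sqrt w$. It follows that $\mathbb E[\bar Y^2]\le\|f\|_*^2/n$ and $\mathbb E\|U_w(Y^c)\|^2\le4\|f\|_*^2$ for $w\le n$. Moreover, a.s. and uniformly in $w\le n$,
$$\sqrt n\,|\bar Y|+\|U_w(Y^c)\|+\|U_w((Y^c)^-)\|=O(\log^2n).\tag{B.1}$$

Let $u_\Lambda$ attain the minimum in Definition 3, and put
$$r_\Lambda=f-(I-P)u_\Lambda,\qquad D_i^\Lambda=u_\Lambda(X_i)-Pu_\Lambda(X_{i-1}).$$
The $D_i^\Lambda$ are martingale differences bounded by $2\Lambda$, and
$$Y_i=D_i^\Lambda+Pu_\Lambda(X_{i-1})-Pu_\Lambda(X_i)+r_\Lambda(X_i).$$
The middle terms telescope in each of the at most $2n$ windows. Thus, for $w\le n$,
$$\|U_w(Y^c-D^\Lambda)\|\le\|U_w(r_\Lambda(X))\|+3\Lambda w^{-1/2}+\sqrt w\,|\bar Y|.\tag{B.2}$$

If $h\ge w$, only positive lags occur in (1). The right side of (1) for $y=D^\Lambda$ is then the martingale $n^{-1}\sum_iD^\Lambda_i\sum_{1\le k<i}c_w(k,h)D^\Lambda_{i-k}$. Two applications of Burkholder's inequality bound its $L^p$ norm by $C_p\Lambda^2\sqrt{w/n}$. At most $2n/w$ positive multiples $h$ of $w$ give a nonzero value, so
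$$\|R_{w,1}(D^\Lambda)\|_p\le C_p\Lambda^2(w/n)^{1/2-1/p}.\tag{B.3}$$

**Lemma 2.** For each $K\ge1$, $\limsup_n\max_{k\ge K}|\hat\gamma_k|\le\sqrt{\gamma_0\gamma_{2K}}$ a.s.

**Proof.** Let $g=f\mathbb 1\{|f|\le L\}$ and $k\ge K$. Along each residue class of $i$ modulo $K$, the variables
$$\{g(X_i)-P^Kg(X_{i-K})\}\,g(X_{i-k})$$
are bounded martingale differences. By Azuma's inequality and the Borel-Cantelli lemma, their sum over $k<i\le n$ is $o(n)$ a.s., uniformly in $k$. The Cauchy-Schwarz inequality and the ergodic theorem now give
$$\limsup_n\max_{k\ge K}|\hat\gamma_k(g(X))|\le\|g\|_2\|P^Kg\|_2\quad\text{a.s.}$$
By (2) with $w=1$, replacing $g(X)$ by $Y^c$ adds at most $3\|f\|_2\|f-g\|_2$. Let $L\to\infty$ and use $\|P^Kf\|_2^2=\gamma_{2K}$. ∎

### B.2. Proof of Theorems 1–3

**Proof of Theorem 1.** By (1), $R_{w,K}(Y^c)\le w\max_{k\ge K}|\hat\gamma_k|$. Proposition 1 therefore gives, for any dyadic $W$,
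$$\max_{K\le b\le B}|V_n(b)-V_n(K-1)|\le16W\max_{k\ge K}|\hat\gamma_k|+8\sum_{W<w\le B}R_{w,1}(Y^c).\tag{B.4}$$
By the ergodic theorem, $V_n(K-1)\to\sum_{|k|<K}\gamma_k$ a.s. By Lemma 2, the first term on the right vanishes as $n\to\infty$ and then $K\to\infty$, for each fixed $W$. It remains to make the last sum small by taking $W$ large.

Assume (T1). At bandwidth $w$, put $v=\min(w,n/w)$ and $\Lambda=v^{1/10}$. Combining (2), Lemma 1, (B.2) and (B.3) with $p=4$,
$$\mathbb E[R_{w,1}(Y^c)]\le C\psi(v),\qquad\psi(v)=\omega(v^{1/10})+v^{-1/20}.$$
The function $\psi$ is nonincreasing, and (T1) gives $\sum_j\psi(2^j)<\infty$. For $B=B_n$, the expectation of the sum in (B.4) is at most
$$C\sum_{w>W}\psi(w)+C\sum_{j\ge0}\psi(2^jn/B_n).$$
The second term tends to zero with $n$, and the first is small for large $W$.

Assume (T2). Take $B=n^{1-\kappa}$ and, at bandwidth $w$, let $\Lambda=w^{\kappa/10}$. By (B.3) with $p$ large and the Borel-Cantelli lemma, a.s. for all large $n$,
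$$R_{w,1}(D^\Lambda)\le n^{-\kappa/4}\le w^{-\kappa/4}\quad\text{for all }w\le B.$$
By (B.1), $\sqrt w|\bar Y|=O(w^{-\kappa/3})$ uniformly in $w\le B$. Lemma 1 and (B.2) then show that, a.s. and uniformly in $n$ and $w\le B$,
$$\|U_w(Y^c)\|=O(\log^2(2w)),\qquad\|U_w(Y^c-D^\Lambda)\|=O(w^{-\kappa\delta/10}\log^2(2w)).$$
By (2), $R_{w,1}(Y^c)=O(w^{-\kappa\delta/20})$. This is summable over dyadic $w$. ∎

**Proof of Theorem 2.** Let $w$ be the largest power of two not exceeding $n^{1/10}$. Put $\Lambda=w^{1/4}$ and $D=D^\Lambda$. Under (T1) take $B=\lfloor\epsilon n\rfloor$ with $0<\epsilon<1/4$ fixed, and under (T2) take $B=\lfloor n^{1-\delta/50}\rfloor$. We show that $M_n\le B+w$ with probability tending to one in the first case, and eventually a.s. in the second. This proves the theorem.

Let $t_h=c_B(h,B+w)$, which vanishes unless $w<h<2B+w$. Define
$$\mathcal T=\sum_ht_h\hat\gamma_h(D)\tau^h,\qquad\theta_k=\sum_ht_h\hat\gamma_h(D)c_w(k,h).$$
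By (1),
$$\mathcal L(y):=\langle U_w(y),\mathcal TU_w(y)\rangle=\sum_k\theta_k\hat\gamma_k(y),$$
and $\theta$ is supported in $[2,2B+2w]$. The quantity $\mathcal L(D)$ resembles a portmanteau statistic with many lags (compare Hong, 1996). We bound $\mathcal L(Y^c)$ from below, and then show that the bound fails if $M_n>B+w$.

*Step 1: bounds on $\mathcal T$ and $\theta$.* For any $u\in L^2(\pi)$,
$$\mathbb E[(u(X_1)-Pu(X_0))^2]=\int\frac{1+\lambda}{1-\lambda}\,d\mu_{(I-P)u}\le\|(I-P)u\|_*^2 .$$
Hence $\|D_0^\Lambda-D_0^{\Lambda'}\|_2\le\omega(\Lambda)+\omega(\Lambda')$ and $\mathbb E[(D_0^\Lambda)^2]\to\sigma^2$. Along $\Lambda_j=2^{j/4}$, condition (T1) gives $\sum_j\omega(\Lambda_j)<\infty$. So $\sup_j|D_0^{\Lambda_j}|\in L^2$, and $D_0^{\Lambda_j}$ converges a.s. to a limit with second moment $\sigma^2>0$.

Apply the ergodic theorem to $\mathbb E[\sup_j(D_i^{\Lambda_j})^2\mid X_{i-1}]$ and to $\inf_{j\ge j_0}\min\{(D_i^{\Lambda_j})^2,1\}$, with $j_0$ large. We obtain constants $c_0,C_0>0$ such that, a.s. for large $n$,
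$$\sum_{i=1}^n\mathbb E[D_i^2\mid X_{i-1}]\le C_0n,\qquad\sum_{i=1}^n\min(D_i^2,1)\ge c_0n.\tag{B.5}$$
Freedman's inequality on a frequency grid of mesh $n^{-2}$, with the Borel-Cantelli lemma, now yields
$$\sup_\vartheta n^{-1}\Big|\sum_{j=1}^nD_je^{\mathrm ij\vartheta}\Big|^2=O(\log n)\quad\text{a.s.}$$
The Fourier symbol of $\mathcal T$ is this periodogram convolved with a modulated Fejér kernel of unit $L^1$ norm. Also, Azuma's inequality gives $\max_{h\ge1}|\hat\gamma_h(D)|=O(\Lambda^2n^{-1/2}\log n)$ a.s. Therefore, a.s.,
$$\|\mathcal T\|=O(\log n),\qquad\max_k|\theta_k|\le w\max_{h\ge1}|\hat\gamma_h(D)|=O(n^{-1/3}).\tag{B.6}$$

*Step 2: a lower bound for $\mathcal L(D)$.* We have
$$n^2\mathcal L(D)=\sum_{1\le j<i\le n}\ \sum_{1\le j'<i'\le n}t_{i-j}\,c_w(i'-j',i-j)\,D_iD_jD_{i'}D_{j'}.$$
The diagonal terms, with $(i,j)=(i',j')$, add up to at least $\sum_{j<i}t_{i-j}e_ie_j$, where $e_i=\min(D_i^2,1)$. Split $\{1,\ldots,n\}$ into at most $2n/B$ intervals of length at most $B$. By (B.5) and the Cauchy-Schwarz inequality,
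$$\sum_{|i-j|<B}e_ie_j\ge c_0^2nB/2.$$
For large $n$, the pairs with $|i-j|\le w+c_0^2B/16$ contribute at most $c_0^2nB/4$. Each remaining pair has $t_{|i-j|}\ge c_0^2/16$. So the diagonal terms total at least $c_0^4nB/128$.

For the other terms, fix $d=(i-j)-(i'-j')$, where $|d|<w$. Any three indices now determine the fourth, and all coefficients are deterministic and lie in $[0,1]$. There are three cases.

(a) The four indices are distinct. For each ordering, apply Burkholder's inequality successively to the sums over the largest, second largest and third largest index.

(b) We have $i\ne i'$, but two indices coincide. The largest index then occurs once, and at most $2n$ quadruples share each of its values. Apply Burkholder's inequality to the sum over that index.

(c) We have $i=i'$, so $d\ne0$ and $j'=j+d$. For each $i$, take out the bounded factor $D_i^2$ and apply Burkholder's inequality to the sum over $j$.

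In each case the $L^p$ norm is at most $C_p\Lambda^4n^{3/2}$. Summing over $d$ gives $C_pw\Lambda^4n^{3/2}\le C_pn^{1.7}$. Taking $p$ large, the off-diagonal terms are $O(n^{1.8})=o(nB)$ a.s. Hence, for some $c_1>0$ and a.s. for large $n$,
$$\mathcal L(D)\ge c_1B/n.\tag{B.7}$$

*Step 3: passage from $D$ to $Y^c$.* Under (T1), monotonicity of $\omega$ gives $\omega(\Lambda)\log\Lambda\to0$. By Lemma 1 and (B.2),
$$\|U_w(Y^c-D)\|=O_{\mathbb P}(\omega(\Lambda)+\Lambda^{-1})=o_{\mathbb P}(1/\log n).$$
Since $\|U_w(Y^c)\|=O_{\mathbb P}(1)$, inequalities (2) and (B.6) give $\mathcal L(Y^c)-\mathcal L(D)=o_{\mathbb P}(1)=o_{\mathbb P}(B/n)$.

Under (T2), the almost sure bounds of Lemma 1 and (B.1) give instead
$$\mathcal L(Y^c)-\mathcal L(D)=O(n^{-\delta/40}\log^5n)=o(B/n)\quad\text{a.s.}$$
Thus $\mathcal L(Y^c)\ge c_1B/(2n)$, with probability tending to one under (T1) and eventually a.s. under (T2).

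*Step 4: the consequence of positivity.* Write
$$\mathcal L(Y^c)=\sum_{m=0}^{B+w}\theta_{2m}\hat\Gamma_m+\sum_{k\text{ odd}}(\theta_k-\theta_{k-1})\hat\gamma_k.\tag{B.8}$$
By Proposition 1 and (B.1),
$$\Big|\sum_{m=0}^{B+w}\hat\Gamma_m\Big|\le\hat\gamma_0+4\sum_{w'\le n}\|U_{w'}(Y^c)\|^2=O(\log^5n)\quad\text{a.s.}$$
If $M_n>B+w$, every $\hat\Gamma_m$ in this sum is positive. By (B.6), the first term of (B.8) is then $O(n^{-1/3}\log^5n)$.

Since $\hat\gamma_k(y^-)=(-1)^k\hat\gamma_k(y)$, the second term of (B.8) equals $\frac12\{\mathcal L'(Y^c)-\mathcal L'((Y^c)^-)\}$, where
$$\mathcal L'(y)=\langle U_w(y),\mathcal T(I-\tau)U_w(y)\rangle.$$
The vector $(I-\tau)\Phi_w(i)$ is $w^{-1/2}$ times the difference of the unit vectors at $i$ and $i+w$. So $\|(I-\tau)U_w(y)\|\le2(\hat\gamma_0(y)/w)^{1/2}$. By (B.1) and (B.6), the second term is $O(n^{-1/20}\log^3n)$ a.s.

Both terms are $o(B/n)$. For large $n$, the event $M_n>B+w$ is therefore incompatible with the conclusion of Step 3. ∎

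**Proof of Theorem 3.** The lower bound is Geyer's, and we include a short proof. For $\eta>0$, the sequence $(\Gamma_m-\eta)_+$ is convex and finitely supported. By the ergodic theorem it is a.s. eventually a minorant of $\{\tilde\Gamma_m\}$. Letting $\eta\to0$ gives $\liminf\hat\sigma^2_{\rm con}\ge\sigma^2$ a.s.

For the upper bound, fix $K$. On the event $2M_n\le B_n$,
$$\hat\sigma^2_{\rm pos}\le\max\Big\{\max_{0\le m\le K}\Big(-\hat\gamma_0+2\sum_{j<m}\hat\Gamma_j\Big),\ \max_{K\le b\le B_n}V_n(b)\Big\}.$$
The first maximum converges a.s. to a number at most $\sigma^2$. Under (T1), Theorem 2 provides $B_n=o(n)$ with $\mathbb P(2M_n\le B_n)\to1$. Under (T2), the choice $B_n=n^{1-\delta/100}$ works eventually a.s. Apply Theorem 1 and let $K\to\infty$. ∎

### B.3. Proof of Theorem 4

**Lemma 3.** Assume (T3) and let $L_n=O(\log n)$.

(i) $\max_{0\le k\le L_n}\mathbb E|\hat\gamma_k-\gamma_k|=O(n^{-1/2})$.

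(ii) Let $I_1,\ldots,I_s\subset[1,L_n]$ be disjoint integer intervals, with $s$ fixed, whose lengths and left endpoints tend to infinity. Then the variables $\sqrt{n/|I_j|}\sum_{k\in I_j}(\hat\gamma_k-\gamma_k)$ converge jointly to independent $N(0,\sigma^4)$ variables.

**Proof.** Square integrable functions of $\{X_i\}_{i\le0}$ and $\{X_i\}_{i\ge j}$ have correlation at most $\rho^j$ in absolute value.

For centred $g,g'\in L^6(\pi)$ and $k\ge0$, put $A_i=g(X_i)g'(X_{i-k})$. If $j>k$, then $|\mathrm{Cov}(A_0,A_j)|\le C\rho^{j-k}$. If $1\le j\le k$, separating the factor $g(X_j)$ gives $|\mathbb E[A_0A_j]|\le C\rho^j$, and also $|\mathbb E[A_0]|\le C\rho^k$. Hence, uniformly in $k$,
$$\mathrm{Var}\Big(\sum_{i=1}^nA_i\Big)\le Cn.\tag{B.9}$$
Centring and edge terms make $\hat\gamma_k$ differ from $n^{-1}\sum_{i=1}^nY_iY_{i-k}$ by $O((k+1)/n)$ in $L^1$. This proves (i).

By Riesz-Thorin interpolation, $u=\sum_{j\ge0}P^jf$ converges in $L^8(\pi)$. Put $g=Pu$ and $D_i=u(X_i)-g(X_{i-1})$. Then $Y_i=D_i+g(X_{i-1})-g(X_i)$ and $\mathbb E[D_0^2]=\sigma^2$.

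For $I=[a,b]$, let $\xi_i=\sum_{k\in I}Y_{i-k}$, so that $\xi_{i+1}-\xi_i=Y_{i+1-a}-Y_{i-b}$. Summation by parts and (B.9) give
$$n\sum_{k\in I}(\hat\gamma_k-\gamma_k)=\sum_{i=1}^nD_i\xi_i+O_{\mathbb P}(\sqrt n).$$
It therefore suffices to treat the martingales $n^{-1/2}\sum_iD_i\xi_i^j$, where $\xi_i^j=|I_j|^{-1/2}\sum_{k\in I_j}Y_{i-k}$.

The $\xi_i^j$ are bounded in $L^8$ by Burkholder's inequality, so Lyapunov's condition holds with fourth moments. With $v=Pu^2-(Pu)^2\in L^4(\pi)$, the conditional covariances are
$$n^{-1}\sum_{i=1}^nv(X_{i-1})\xi_i^j\xi_i^{j'}.$$
The summands are bounded in $L^2$, and each depends on $O(\log n)$ consecutive states. So the variance of this average is $O(\log n/n)$. Because the left endpoints diverge, its mean is $\sigma^2\mathbb E[\xi_0^j\xi_0^{j'}]+o(1)$, which tends to $\sigma^4\mathbb 1\{j=j'\}$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) and the Cramér-Wold device prove (ii). ∎

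**Proof of Theorem 4.** Let $q=1-\rho^2$. The spectral formula for $\Gamma_m$ gives $\Gamma_m^{1/m}\to\lambda_*^2$ and
$$0<\frac{\Gamma_1}{\Gamma_0}\le\frac{\Gamma_{m+1}}{\Gamma_m}\le1-q,\qquad\Gamma_m-2\Gamma_{m+1}+\Gamma_{m+2}\ge q^2\Gamma_m.$$
Put $m_n=\min\{m:\Gamma_m\le n^{-1/2}\}$ and $\ell=\lceil\log^{1/4}n\rceil$. Then $m_n\sim\log n/(4\log(1/\lambda_*))$, and $\sum_{m\ge m_n-j}\Gamma_m=O(n^{-1/2})$ for each fixed $j$.

*Lower bound.* Fix $j_0\ge1$. By Lemma 3(i) and Markov's inequality, outside an event of probability at most $C(1-q)^{j_0}$,
$$|\hat\Gamma_m-\Gamma_m|\le q^2\Gamma_m/8\quad\text{for all }m\le m_n-j_0.$$
In that case $\hat\Gamma_m$ is positive and convex on this range, with $\hat\Gamma_m-\hat\Gamma_{m+1}\ge q\hat\Gamma_m/2$ for consecutive terms.

Let $m'=m_n-j_0-\lceil2/q\rceil$. Follow $\hat\Gamma_m$ up to $m'$, and continue with the positive part of the line through its values at $m'$ and $m'+1$. This sequence reaches zero by $m_n-j_0$, so it is a convex minorant of $\{\tilde\Gamma_m\}$. Hence
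$$M_n>m_n-j_0,\qquad\hat\sigma^2_{\rm con}\ge V_n(2m'+1).$$

*Upper bound.* Apply Lemma 3(ii) to $s$ consecutive intervals of $2\ell$ lags starting at $2m_n$. The sums of $\gamma_k$ over these intervals are $O(n^{-1/2})$, which is negligible on the scale $\sqrt{\ell/n}$. If $M_n\ge m_n+s\ell$, all $s$ sample sums are positive. Therefore
$$\limsup_n\mathbb P(M_n\ge m_n+s\ell)\le2^{-s}.$$

Since $j_0$ and $s$ are arbitrary, $M_n/m_n\to1$ in probability. Outside the two exceptional events, $\hat\sigma^2$ differs from $V_n(2m_n-1)$ by at most $2\sum_{m'<m<m_n+s\ell}|\hat\Gamma_m|$. By Lemma 3(i), this is $O_{\mathbb P}(\ell n^{-1/2})$. Applying Lemma 3(i) once more to the lags below $\ell$,
$$\hat\sigma^2-\sigma^2=2\sum_{k=\ell}^{2m_n-1}(\hat\gamma_k-\gamma_k)+O_{\mathbb P}(\ell n^{-1/2}).$$
As $\ell=o(\sqrt{m_n})$, Lemma 3(ii) gives $\sqrt{n/(8m_n)}\,(\hat\sigma^2-\sigma^2)\xrightarrow{\mathcal D}N(0,\sigma^4)$. Substituting the asymptotic value of $m_n$ completes the proof. ∎

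## References

Atchadé, Y.F., 2011. Kernel estimators of asymptotic variance for adaptive Markov chain Monte Carlo. *Ann. Statist.* 39, 990–1011.

Berg, S., Song, H., 2023. Efficient shape-constrained inference for the autocovariance sequence from a reversible Markov chain. *Ann. Statist.* 51, 2440–2470.

Dai, N., Jones, G.L., 2017. Multivariate initial sequence estimators in Markov chain Monte Carlo. *J. Multivariate Anal.* 159, 184–199.

de Jong, R.M., Davidson, J., 2000. Consistency of kernel estimators of heteroscedastic and autocorrelated covariance matrices. *Econometrica* 68, 407–423.

Diz-Castro, D., Febrero-Bande, M., González-Manteiga, W., 2026. Kernel-based independence and mean independence tests for weakly dependent data. arXiv:2604.28104.

Flegal, J.M., Jones, G.L., 2010. Batch means and spectral variance estimators in Markov chain Monte Carlo. *Ann. Statist.* 38, 1034–1070.

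Freedman, D.A., 1975. On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.

Geyer, C.J., 1992. Practical Markov chain Monte Carlo. *Statist. Sci.* 7, 473–483.

Glynn, P.W., Whitt, W., 1992. The asymptotic validity of sequential stopping rules for stochastic simulations. *Ann. Appl. Probab.* 2, 180–198.

Hall, P., Heyde, C.C., 1980. *Martingale Limit Theory and Its Application.* Academic Press.

Hong, Y., 1996. Consistent testing for serial correlation of unknown form. *Econometrica* 64, 837–864.

Jones, G.L., Haran, M., Caffo, B.S., Neath, R., 2006. Fixed-width output analysis for Markov chain Monte Carlo. *J. Amer. Statist. Assoc.* 101, 1537–1547.

Kipnis, C., Varadhan, S.R.S., 1986. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104, 1–19.

Kosorok, M.R., 2000. Monte Carlo error estimation for multivariate Markov chains. *Statist. Probab. Lett.* 46, 85–93.

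Madras, N., Sokal, A.D., 1988. The pivot algorithm: a highly efficient Monte Carlo method for the self-avoiding walk. *J. Statist. Phys.* 50, 109–186.

Roberts, G.O., Rosenthal, J.S., 1997. Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* 2, 13–25.

Vehtari, A., Gelman, A., Simpson, D., Carpenter, B., Bürkner, P.-C., 2021. Rank-normalization, folding, and localization: an improved $\widehat R$ for assessing convergence of MCMC. *Bayesian Anal.* 16, 667–718.
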